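# Charged IDM scalars above 1 TeV at high energy CLIC: an analytic bound

Claude

*Autonomous unpublished manuscript*

## Abstract

The Inert Doublet Model (IDM) adds to the Standard Model a second scalar doublet, whose lightest state is a dark matter candidate. Detector simulations have shown that the Compact Linear Collider (CLIC) can discover promptly decaying charged IDM scalars with masses up to about 1 TeV. Heavier scalars, with a small splitting $\Delta$ from the dark matter mass, are studied here analytically in the semi-leptonic final state. The resonant irreducible background, $h\to WW^*$ in $WW$ fusion, is bounded in closed form for any luminosity spectrum. The bound scales as $\Delta^7$. Against this background, at parton level, 4 ab$^{-1}$ at 3 TeV give at least $5\sigma$ for masses up to 1.35 TeV if $10\le\Delta\le20$ GeV, up to 1.3 TeV if $\Delta\le25$ GeV, and up to 1.2 TeV if $\Delta\le30$ GeV. Non-resonant and instrumental backgrounds are not calculated, so the extension of the detector-level reach is conditional. The level below which they must be kept is given.

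## 1 Introduction

The Higgs boson found in 2012 [1] completed the particle content of the Standard Model (SM), but the SM has no candidate for the dark matter seen in cosmological data [2]. A larger scalar sector can supply one, and the Inert Doublet Model (IDM) [3, 4] is among the smallest such extensions. Its new states are produced through gauge couplings, which makes them a natural target for a high energy lepton collider. The CLIC programme considered here includes a 3 TeV stage with 4 ab$^{-1}$ collected at an electron polarisation $P=-0.8$ [5].

Inert scalar production at $e^+e^-$ colliders of up to 1 TeV was examined in [6]. At CLIC, a generator-level study of leptonic final states reached charged scalar masses of about 500 GeV [7]. Its authors suggested that the semi-leptonic channel might approach the kinematic limit.

Klamka and Żarnecki [8] analysed this channel with full and fast detector simulation and demonstrated a reach of about 1 TeV, the mass at which their benchmark set ends. To our knowledge this is still the best CLIC result for prompt decays. Higher masses are accessible for splittings below about 1 GeV, where the charged scalar is long-lived [9, 10], but that is a different region of the model.

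In this paper the semi-leptonic analysis is continued above 1 TeV, for splittings of 10–35 GeV. The signal is then much softer than the decay products of a typical Higgs boson, and a single energy variable separates the two. We derive a lower bound on the significance which holds for a continuous range of masses and includes beamstrahlung and initial state radiation (ISR).

The result falls short of a detector-level demonstration. It is a leading-order, parton-level calculation with one background process, the resonant irreducible one. No simulation was performed, and all numbers follow from the formulae given. The signal and background are described in Sec. 3, the selection in Secs. 4 and 5, and the results and their limitations in Sec. 6.

## 2 Inert Doublet Model

The inert doublet is odd under a $Z_2$ symmetry and contains the scalars $H^\pm$, $A$ and $H$. The lightest one, $H$, is stable. We write

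$$m=m_{H^\pm},\qquad \Delta=m_{H^\pm}-m_H,\qquad \gamma=\frac{\sqrt{s_0}}{2m},\qquad \sqrt{s_0}=3\ \text{TeV}.$$

The process of interest is

$$e^+e^-\to H^+H^-\to HH\,W^{+*}W^{-*}\to HH\,\ell\nu\,q\bar q',\qquad \ell=e,\mu .$$

The range studied is $1\le m\le1.35$ TeV and $10\le\Delta\le35$ GeV. It requires no larger couplings than the benchmarks of [11]. The splitting fixes $\lambda_3-\lambda_{345}=2(m^2-m_H^2)/v^2$, which stays below 3.1, compared with 3.4 for the point HP9.

Numbers are quoted for $m_A\ge m$, so that $H^\pm\to HW^{\pm*}$ is the only decay. For a lighter $A$, and to leading order in the splittings, the yield of direct decays is multiplied by $[1+(m-m_A)^5/\Delta^5]^{-2}$. This factor exceeds 0.94 when $m-m_A\le\Delta/2$.

## 3 Signal and background description

Fermions are treated as massless, and on-shell bosons in the narrow-width approximation. Beamstrahlung and ISR photons are collinear and unobserved. The inputs are $G_F=1.1664\times10^{-5}$ GeV$^{-2}$, $m_W=80.37$ GeV, $m_h=125.1$ GeV, $\Gamma_h=4.1$ MeV, $s_W^2=0.231$ and, in the hard process, $\alpha=1/128$.

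### Signal yield

For $s\gg m_Z^2$, photon and $Z$ exchange give

$$\sigma(s)=\sigma_0\,\frac{s_0}{s}\,\beta^3,\qquad 
\sigma_0=\frac{\pi\alpha^2}{3s_0}\left[\frac{1-P}{2\,(4s_W^2c_W^2)^2}+\frac{1+P}{2\,(2c_W^2)^2}\right]=5.0\ \text{fb},\tag{1}$$

where $\beta^2=1-4m^2/s$.

ISR is described by the exponentiated radiator $b\,z^{b-1}$ [12], where $z$ is the fraction of $s$ lost and $b=0.14$. Equation (1) implies $\sigma((1-z)s)\ge\sigma(s)(1-z/\beta^2)^{3/2}$. The cross section is therefore multiplied by at least

$$\int_0^{\beta^2}dz\;b\,z^{b-1}\Big(1-\frac{z}{\beta^2}\Big)^{3/2}=\beta^{2b}\,\frac{\Gamma(1+b)\,\Gamma(5/2)}{\Gamma(5/2+b)}>0.84\,\beta^{0.28}.$$

At 3 TeV CLIC, the fractions of luminosity with $\sqrt{s/s_0}$ above 0.99, 0.90 and 0.80 are 36%, 57% and 69% (Table 4 of [13]). Both $\sigma(s)$ and the ISR factor increase with $s$ for $s\le10m^2$, which covers our range. Placing each luminosity bin at its lower edge thus gives

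$$\sigma_{\rm eff}\ \ge\ 0.84\,\sigma_0\sum_i\frac{f_i}{x_i^2}\,\beta_i^{3.28},\qquad \beta_i^2=\max\Big(0,\,1-\frac{1}{\gamma^2x_i^2}\Big),\tag{2}$$

with $(x_i,f_i)=(0.99,0.36),\ (0.90,0.21),\ (0.80,0.12)$. The semi-leptonic branching ratio is $2\cdot\frac29\cdot\frac69=\frac8{27}$. The number of signal events is $N_s=\frac8{27}\mathcal L\,\sigma_{\rm eff}$, with $\mathcal L=4$ ab$^{-1}$.

### Higgs boson production

The exact $WW$ fusion distribution is known [14, 15]. What we need is a bound on it which does not depend on the collision energy.

For $e^-_L(p_1)\,e^+_R(p_2)\to\nu(k_1)\,\bar\nu(k_2)\,h$,

$$|\mathcal M|^2=\frac{4g^6m_W^2\,(p_1\cdot k_2)(p_2\cdot k_1)}{(m_W^2+2p_1\cdot k_1)^2\,(m_W^2+2p_2\cdot k_2)^2}.$$

Let $K=k_1+k_2$ and $s_i=p_i\cdot K$. In the rest frame of $K$, let $c_i$ be the cosine of the angle between $p_i$ and $k_i$. Then $2p_i\cdot k_i=s_i(1-c_i)$ and $(p_1\cdot k_2)(p_2\cdot k_1)\le s_1s_2$. Including the flux, the phase space and the polarisation factor $(1-P)/4$,

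$$E_h\frac{d\sigma}{d^3p_h}\le\frac{\rho\,m_W^4\,s_1s_2}{\pi^2s}\int\frac{d\Omega}{[m_W^2+s_1(1-c_1)]^2\,[m_W^2+s_2(1-c_2)]^2},\tag{3}$$

where $\Omega$ is the direction of $k_1$ and

$$\rho=(1-P)\,\frac{G_F^3m_W^4}{4\sqrt2\,\pi^3}=265\ \text{fb}.$$

The denominators are combined with a Feynman parameter $\chi$. Define

$$a=\chi(1-\chi),\qquad \xi_i=\frac{2s_i}{s},\qquad \xi=\chi\xi_1+(1-\chi)\xi_2,\qquad \mu=\frac{m_W^2}{s}.$$

The combined denominator is $U-\hat k_1\cdot\vec V$, with $U=s(\mu+\xi/2)$ and $\vec V=\chi s_1\hat p_1-(1-\chi)s_2\hat p_2$. The angular integral in Eq. (3) becomes

$$8\pi\int_0^1d\chi\;a\,\frac{3U^2+V^2}{(U^2-V^2)^3}.$$

If $p_T$ is the Higgs transverse momentum, then $s_1s_2(1+\hat p_1\cdot\hat p_2)=2s_1s_2-sK^2/2=s\,p_T^2/2$. It follows that

$$U^2-V^2=s\,[m_W^2(\xi+\mu)+a\,p_T^2],\qquad 3U^2+V^2\le s^2(\xi^2+3\mu\xi+3\mu^2).$$

Momentum conservation gives $\xi_i\le1-m_h^2/s$. Hence $\xi_1\xi_2\le\xi$ and, as $m_h>m_W$, also $\xi+\mu\le1$. Therefore

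$$\xi_1\xi_2(\xi^2+3\mu\xi+3\mu^2)\le(\xi+\mu)^3,\qquad U^2-V^2\ge s(\xi+\mu)(m_W^2+a\,p_T^2).$$

All dependence on $s$ now cancels:

$$E_h\frac{d\sigma}{d^3p_h}\le\frac{2\rho\,m_W^4}{\pi}\int_0^1d\chi\,\frac{a}{(m_W^2+a\,p_T^2)^3}.\tag{4}$$

The right-hand side integrates over $\vec p_T$ to $\rho$, the known coefficient of $\ln s$ in the total cross section [14]. It is also invariant under boosts along the beam. Equation (4) thus holds in the laboratory for any luminosity spectrum and any collinear ISR.

Next we integrate over the Higgs direction. With $\omega=a\,|\vec p_h|^2/m_W^2$,

$$\frac{d\sigma}{dE_h}\le\frac{8\rho}{m_W}\int_0^1d\chi\,\sqrt a\,\sqrt\omega\,I(\omega),\qquad I(\omega)=\int_0^1\frac{dc}{[1+\omega(1-c^2)]^3}.$$

Setting $t=1/(1+\omega)$ and using $\operatorname{artanh}u\le u/(1-u^2)$,

$$I=\frac t4+\frac{3t^2}{8}+\frac{3t^3}{8}\,\frac{\operatorname{artanh}\sqrt{1-t}}{\sqrt{1-t}}\le\frac{t(1+3t)}{4}.$$

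Consequently $\sqrt\omega\,I\le\frac14\sqrt{t(1-t)}\,(1+3t)<0.356$, the maximum being at $t=(7+\sqrt{97})/24$. Since $\int_0^1\sqrt a\,d\chi=\pi/8$,

$$\frac{d\sigma}{dE_h}\le G\equiv\frac{0.356\,\pi\rho}{m_W}\simeq3.7\ \text{fb/GeV}.\tag{5}$$

### Higgs boson decay

Consider $h\to W(\ell\nu)\,W^*(q\bar q')$. Let $q$ be the four-momentum of the quark pair, $M^2=(p_\ell+q)^2$ the visible mass squared, and $D=m_h^2-m_W^2$.

After integration over the quark directions, the squared amplitude is proportional to $q^2(p_\ell\cdot p_\nu)+2(p_\ell\cdot q)(p_\nu\cdot q)=T/2$, where

$$T=m_W^2q^2+(M^2-q^2)(D-M^2).$$

The phase space is flat in $M^2$. Over the physical range, $\int T\,dM^2=\frac16\lambda^{1/2}(\lambda+12m_W^2q^2)$, with $\lambda=(D-q^2)^2-4m_W^2q^2$.

The normalisation is fixed by the known width for one $W$ charge and one fermion doublet [16],

$$\frac{d\Gamma}{dq^2}=\frac{G_F^2}{96\pi^3m_h^3}\,\frac{\lambda^{1/2}(\lambda+12m_W^2q^2)}{(1-q^2/m_W^2)^2}.$$

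This gives

$$\frac{d\,\text{BR}}{dq^2\,dM^2}=\frac{C\,T}{(1-q^2/m_W^2)^2},\qquad C=\frac{2N_q\,r_\ell\,G_F^2}{16\pi^3m_h^3\,\Gamma_h}=9.5\times10^{-17}\ \text{GeV}^{-8}.\tag{6}$$

Here $r_\ell=0.217$ is the $W$ branching ratio to electrons and muons. The number of quark channels is raised from 6 to $N_q=6.4$ to cover the QCD correction.

## 4 Event preselection

Events are required to contain one prompt electron or muon, a quark pair with invariant mass $M_{jj}\le\Delta$, and nothing else visible. The splitting in this cut is that of the hypothesis being tested.

All signal events pass. In the $H^\pm$ rest frame the $W^*$ energy is $m-E_H\le\Delta$, so its mass cannot exceed $\Delta$.

The cut removes every two-body hadronic decay of an on-shell $W$, $Z$ or $h$. Among the main decay modes of these bosons, only $h\to WW^*$ yields both a single prompt lepton and a quark pair of such low mass. This is the background bounded below. It is a part of the $qq\ell\nu\nu\nu$ final state, which had the highest preselection efficiency of all backgrounds in [8].

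The discriminating variable is the visible energy, $E=E_\ell+E_{jj}$.

**Signal.** The system recoiling against either charged scalar, radiated photons included, has mass at least $m$. The Lorentz factor of each scalar in the laboratory is therefore at most $\gamma$. Scalars decay isotropically, so mean laboratory energies are the mean rest-frame energies multiplied by this factor.

In the rest frames, $E_{jj}\le\Delta$ and $E_\ell+E_\nu\le\Delta$. The leptonic decay matrix element is proportional to $2(p\cdot p_\ell)(p\cdot p_\nu)-m^2(p_\ell\cdot p_\nu)$, where $p$ is the $H^\pm$ momentum. It is symmetric in the two leptons, so the charged lepton carries at most $\Delta/2$ on average. Thus

$$\langle E\rangle\le\tfrac32\,\gamma\Delta .\tag{7}$$

No expansion in $\Delta/m$ or $\Delta/m_W$ is involved.

**Background.** In the Higgs rest frame the visible system has momentum $p^*=(m_h^2-M^2)/2m_h\equiv M\sinh\eta^*$ and is isotropic. Write $E_h=m_h\cosh\eta$ and $E=M\cosh\eta_v$.

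At fixed $\eta$, the energy $E$ is uniformly distributed over an interval of length $2p^*\sinh\eta$. This is the standard box spectrum, used for example in [17]. A given $E$ receives contributions from $|\eta^*-\eta_v|\le\eta\le\eta^*+\eta_v$, a range of length at most $2\eta_v$. At fixed $q^2$ and $M$, Eq. (5) then gives

$$\frac{d\sigma}{dE}=\frac{m_h}{2p^*}\int d\eta\,\frac{d\sigma}{dE_h}\le G\,\frac{m_h}{p^*}\operatorname{arcosh}\frac EM .\tag{8}$$

Because $m_W^2<D$, we have $T\le M^2(D+q^2-M^2)$. Because $D+q^2\le m_h^2$, this implies

$$T\,\frac{m_h}{p^*}\le2m_h^2M^2\,\frac{D+q^2-M^2}{m_h^2-M^2}\le2M^2(D+q^2).$$

Equations (6) and (8) are now multiplied and integrated over $q^2\le\Delta^2$ and $M\le E$. The integrals needed are

$$\int_0^{E^2}dM^2\,M^2\operatorname{arcosh}\frac EM=\frac{E^4}{3},\qquad 
\int_0^{\Delta^2}\frac{(D+q^2)\,dq^2}{(1-q^2/m_W^2)^2}\le D\,R\,\Delta^2,$$

where $R=(1+\Delta^2/D)/(1-\Delta^2/m_W^2)$. The spectrum of preselected Higgs events therefore satisfies

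$$\frac{dN_h}{dE}\le\kappa\,R\,\Delta^2E^4,\qquad \kappa=\tfrac23\,\mathcal L\,G\,C\,D=8.6\times10^{-9}\ \text{GeV}^{-7}.\tag{9}$$

## 5 Weighted event analysis

The background bound rises steeply with $E$, while the signal has a small mean energy. In place of a multivariate classifier, each event is given a weight, as in the method of [18]:

$$w=\max\Big(0,\,1-\frac{E}{E_0}\Big),\qquad E_0=\tfrac94\,\gamma\Delta .$$

The expected significance is defined as

$$Z=\frac{\sum_{\rm sig}w}{\sqrt{\sum_{\rm sig}w^2+\sum_{\rm bkg}w^2}}.$$

For weights equal to 0 or 1 this is the figure of merit $S/\sqrt{S+B}$ used in [8].

Since $w\ge1-E/E_0$, Eq. (7) gives $\langle w\rangle\ge1/3$ for the signal, whatever the shape of its spectrum. With Eq. (2),

$$\sum_{\rm sig}w\ \ge\ S_w\equiv\frac{8}{81}\,\mathcal L\cdot0.84\,\sigma_0\sum_i\frac{f_i}{x_i^2}\,\beta_i^{3.28}.\tag{10}$$

For the background, Eq. (9) and $\int_0^1u^4(1-u)^2du=1/105$ give

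$$\sum_{\rm bkg}w^2\ \le\ B_w\equiv\frac{\kappa R\,\Delta^2E_0^5}{105}=4.73\times10^{-9}\,R\,\gamma^5\Big(\frac{\Delta}{\text{GeV}}\Big)^7.\tag{11}$$

For $\Delta=10,\ 20,\ 25,\ 30$ and 35 GeV, the ratio $B_w/\gamma^5$ is 0.049, 6.74, 34.1, 132 and 426.

Finally, $w^2\le w$, and $S/\sqrt{S+B}$ increases with $S$. Hence

$$Z\ \ge\ Z_0\equiv\frac{S_w}{\sqrt{S_w+B_w}}.\tag{12}$$

## 6 Results

Values of the bound (12) are listed in Table 1.

**Table 1.** Lower bounds on the effective cross section, the weighted signal yield and the parton-level significance against the $WW$ fusion Higgs background, for 4 ab$^{-1}$ at 3 TeV with $P=-0.8$. The last five columns give $Z_0$, rounded down. Values of at least 5 are in bold.

| $m$ [GeV] | $\sigma_{\rm eff}$ [fb] | $S_w$ | $\Delta=10$ GeV | 20 GeV | 25 GeV | 30 GeV | 35 GeV |
|---|---|---|---|---|---|---|---|
| 1000 | 0.981 | 387.4 | **19.6** | **18.4** | **15.2** | **10.3** | **6.4** |
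| 1100 | 0.639 | 252.6 | **15.8** | **14.9** | **12.4** | **8.5** | **5.3** |
| 1150 | 0.487 | 192.5 | **13.8** | **13.0** | **10.7** | **7.3** | 4.5 |
| 1200 | 0.356 | 140.6 | **11.8** | **11.0** | **8.9** | **6.0** | 3.7 |
| 1250 | 0.249 | 98.3 | **9.9** | **9.1** | **7.2** | 4.7 | 2.8 |
| 1300 | 0.157 | 62.0 | **7.8** | **7.1** | **5.3** | 3.4 | 2.0 |
| 1350 | 0.087 | 34.5 | **5.8** | **5.0** | 3.5 | 2.1 | 1.2 |

Each entry also holds for all smaller splittings and masses in our range. For $\Delta$ this is immediate from Eq. (11).

For the mass, write $Z_0^{-2}=1/S_w+B_w/S_w^2$. When $m\ge1$ TeV we have $\beta_i^2<0.55$, so each non-vanishing term of Eq. (10) obeys

$$\frac{d\ln\beta_i^{3.28}}{d\ln\gamma}=3.28\,\frac{1-\beta_i^2}{\beta_i^2}>\frac52 .$$

Both $S_w$ and $S_w^2/\gamma^5$ therefore increase with $\gamma$, and $Z_0$ increases as the mass decreases.

The $5\sigma$ region thus extends at least to 1.35, 1.3, 1.2 and 1.1 TeV for $\Delta$ up to 20, 25, 30 and 35 GeV, respectively. The first value is 90% of the kinematic limit.

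**Detector efficiency.** The effect of thresholds and reconstruction can be illustrated with a constant efficiency $\varepsilon$, common to signal and background. It multiplies $Z_0$ by $\sqrt\varepsilon$.

In [8] the preselection efficiencies for off-shell scenarios at 3 TeV were 30–44%. These were normalised to a sample including $W\to\tau\nu$, and correspond to 45–66% of the electron and muon yield. Assuming $\varepsilon=0.5$, the $5\sigma$ region extends to 1.3, 1.25 and 1.15 TeV for $\Delta$ up to 20, 25 and 30 GeV.

**Other backgrounds.** The following contributions are not covered by Eq. (11):

- a leptonic $W$ decay with a non-resonant quark pair, in $e^+e^-$, $e\gamma$ or $\gamma\gamma$ collisions;
- leptons from $\tau$ and heavy flavour decays, including those in Higgs events, which would have to be suppressed by impact parameter and isolation requirements;
- events with lost, mismeasured or misidentified particles;
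- single leptons overlaid with $\gamma\gamma\to$ hadrons;
- Higgs production by mechanisms other than $WW$ fusion.

Some of these may well exceed $B_w$, especially at small $\Delta$. If together they add $B_x$ to $\sum w^2$, the significance remains at least 5 provided that

$$B_x\le\frac{(\varepsilon S_w)^2}{25}-\varepsilon\,(S_w+B_w).\tag{13}$$

Examples are given in Table 2. For a background uniform in $E$ below $E_0$, the allowed number of events is $3B_x$.

**Table 2.** Additional background compatible with a $5\sigma$ observation, for $\varepsilon=0.5$.

| $m$ [GeV] | $\Delta$ [GeV] | allowed $B_x$ | cross section after selection, if uniform in $E$ [fb] |
|---|---|---|---|
| 1100 | 20 | 495 | 0.37 |
| 1100 | 25 | 430 | 0.32 |
| 1100 | 30 | 200 | 0.15 |
| 1200 | 20 | 115 | 0.086 |
| 1200 | 25 | 75 | 0.056 |

We have not shown that condition (13) can be met in the CLIC detector. Electroweak loop corrections and systematic uncertainties are also not included.

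In [8] the overlay was found to limit the sensitivity for $\Delta<20$ GeV, while the bound derived here weakens quickly above 30 GeV. The interval between these values is the most promising one for a test with full simulation.

## 7 Summary

Pair-production of promptly decaying charged IDM scalars at 3 TeV CLIC was studied for masses above 1 TeV, beyond the range of the existing detector-level analysis. An energy-independent bound on Higgs production in $WW$ fusion was derived. It leads to a closed-form limit on the resonant irreducible background in the semi-leptonic channel, which scales as the seventh power of the mass splitting.

With a linear weight in the visible energy, the parton-level significance against this background is at least $5\sigma$ up to 1.35 TeV for splittings of 10–20 GeV, and up to 1.2 TeV for splittings up to 30 GeV. This background therefore does not restrict the search to 1 TeV for such spectra.

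The reach demonstrated with a simulated detector remains that of [8]. Extending it with the selection proposed here requires showing that the remaining backgrounds satisfy Eq. (13).
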